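\documentclass{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\dash}{\text{-}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\begin{document}

\title{A short proof of the induced Menger theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Menger's theorem has an approximate version with pairwise non-adjacent paths, valid in graphs of bounded degree and in all graphs excluding a fixed topological minor. The two earlier proofs of the general case rest on the Grohe--Marx structure theorem. We give a short proof that needs only Menger's theorem and the fact that these graphs have bounded average degree. The method also improves the constants.
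\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a finite simple graph and let $X,Y\subseteq V(G)$. An \emph{$X\dash Y$-path} is a path whose first vertex is in $X$ and whose last vertex is in $Y$; it may consist of a single vertex. A vertex set \emph{separates} $X$ and $Y$ if no such path avoids it. Our starting point is the classical duality between paths and separators. Throughout, $\N$ is the set of positive integers.

\begin{thm}[Menger \cite{Menger}]\label{thm:menger}
Let $G$ be a graph, $X,Y\subseteq V(G)$ and $k\in\N$. Then either
\begin{enumerate}[label=\normalfont(\arabic*)]
\item $G$ contains $k$ pairwise disjoint $X\dash Y$-paths, or
\item some set of fewer than $k$ vertices separates $X$ and $Y$.
\end{enumerate}
\end{thm}

Albrechtsen, Huynh, Jacobs, Knappe and Wollan \cite{AHJKW} and Georgakopoulos and Papasoglu \cite{GP} conjectured an analogue in which the paths are far apart and the separator is covered by a few balls of bounded radius. Nguyen, Scott and Seymour \cite{NSS} refuted it for paths at distance three. At distance two, one asks for paths that are \emph{non-adjacent}, meaning that they are disjoint and no edge joins them. Here Hendrey, Norin, Steiner and Turcotte \cite{HNST} proved two theorems for sparse graphs.

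A matching $M$ is \emph{induced} if no edge outside $M$ has both ends covered by $M$. The \emph{strong chromatic index} $\chi_s'(G)$ is the least number of induced matchings that partition $E(G)$. Greedy colouring shows that $\chi_s'(G)\le 2\Delta(\Delta-1)+1$ when $G$ has maximum degree at most $\Delta$, so the first theorem covers graphs of bounded degree.

\begin{thm}[\cite{HNST}]\label{thm:strong}
Let $G$ be a graph, $X,Y\subseteq V(G)$ and $k\in\N$. Then either
\begin{enumerate}[label=\normalfont(\arabic*)]
\item $G$ contains $k$ pairwise non-adjacent $X\dash Y$-paths, or
\item some set of fewer than $2^{\chi_s'(G)}k$ vertices separates $X$ and $Y$.
\end{enumerate}
\end{thm}

A graph is a \emph{topological minor} of $G$ if some subgraph of $G$ is a subdivision of it. Graphs of maximum degree $\Delta$ exclude $K_{\Delta+2}$ in this sense, so the second theorem is the general form of the result.

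\begin{thm}[\cite{HNST,GKL}]\label{thm:top}
For each $r\in\N$ there is a constant $c=c(r)$ with the following property. Let $G$ be a graph with no $K_r$ topological minor, $X,Y\subseteq V(G)$ and $k\in\N$. Then either
\begin{enumerate}[label=\normalfont(\arabic*)]
\item $G$ contains $k$ pairwise non-adjacent $X\dash Y$-paths, or
\item some set of fewer than $ck$ vertices separates $X$ and $Y$.
\end{enumerate}
\end{thm}

Gartland, Korhonen and Lokshtanov \cite{GKL} independently proved Theorem~\ref{thm:top}, as well as Theorem~\ref{thm:strong} with the constant $(\Delta+1)^{\Delta^2+1}$. Both proofs of Theorem~\ref{thm:top} begin with the structure theorem of Grohe and Marx \cite{GM} (see also \cite{EW}). They reduce the problem to one torso of a tree-decomposition, treat minor-free torsos and torsos of almost bounded degree separately, and then carry the paths back to $G$.

We prove both theorems with no structure theorem, tree-decomposition or division into cases. The basic step is to contract some disjoint connected subgraphs and apply Menger's theorem. Contracting induced matchings gives Theorem~\ref{thm:strong}. Contracting star forests reduces Theorem~\ref{thm:top} to Theorem~\ref{thm:strong}, provided that it takes many stars to meet all the paths. This proviso can fail, since one star may meet every path. In that event we discard the paths through the centres of the offending stars and try again. The new observation, Lemma~\ref{lem:dominate}, is that one of the first $r$ attempts succeeds.

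Several ingredients come from earlier work. The contraction step goes back to Korhonen \cite{Korhonen} and is used in both \cite{HNST} and \cite{GKL}. Our proof of Theorem~\ref{thm:strong} keeps the strategy of \cite{HNST}, with a degree count in place of their extremal choice and case analysis. Star forests were contracted to lower the maximum degree by Bonnet, Hodor, Korhonen and Masa\v{r}\'ik \cite{BHKM} for treewidth, and by Chudnovsky, Codsi, Ajaykrishnan E~S and Lokshtanov \cite{CCAL} for disjoint paths. In those papers each round costs a factor depending on the maximum degree, and Lemma~\ref{lem:dominate} is what removes this dependence here. The count that ends its proof appears in Langer, Reidl, Rossmanith and Sikdar \cite[Lemma~1]{LRRS}, and the repeated deletion of dominating vertices resembles arguments used for tree-independence number, as in \cite{CCLMS}.

Theorems~\ref{thm:strong} and~\ref{thm:top} are proved in Sections~\ref{sec:degree} and~\ref{sec:top}. Section~\ref{sec:subcubic}, which those proofs do not use, lowers the exponent for bounded degree from quadratic to linear. This is a step towards the better dependence on $\Delta$ asked for in \cite{GKL}.

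\begin{thm}\label{thm:linear}
If $G$ has maximum degree at most $\Delta$, then Theorem~\ref{thm:strong} also holds with $16^{\Delta+1}$ in place of $2^{\chi_s'(G)}$.
\end{thm}

It follows that one may take $c(r)=2^{O(r^2\log r)}$ in Theorem~\ref{thm:top}, whereas the proof in \cite{HNST} gives $2^{O(r^8)}$.

\section{Graphs of bounded degree}\label{sec:degree}

Fix $G$, $X$ and $Y$. Call an $X\dash Y$-path \emph{tight} if only its first vertex is in $X$ and only its last vertex is in $Y$. Every $X\dash Y$-path contains a tight one. A \emph{linkage} is a set $\cP$ of pairwise disjoint tight $X\dash Y$-paths, and $V(\cP)$ and $E(\cP)$ denote the sets of vertices and edges on these paths. A \emph{chord} of $\cP$ is an edge of $G$ that has both ends in $V(\cP)$ and is not in $E(\cP)$. If $\cP$ has no chords, its paths are pairwise non-adjacent.

A linkage through a vertex $v$ uses exactly $2-|\{v\}\cap X|-|\{v\}\cap Y|$ edges at $v$. Hence
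\begin{equation}\label{eq:degree}
\text{any two linkages through $v$ use equally many edges at $v$.}
\end{equation}

The following lemma is the contraction step.

\begin{lem}\label{lem:contract}
Let $\cP$ be a linkage, let $F$ be a subgraph of $G$ with vertex set $V(\cP)$, and let $k\in\N$. Suppose that at least $k$ components of $F$ are needed to meet all the paths of $\cP$. Then the union $H$ of $F$ and the paths of $\cP$ contains a linkage $\cQ$ of $k$ paths that has no chord in $E(F)$.
\end{lem}

\begin{proof}
Form $H'$ from $H$ by contracting each component of $F$ to a vertex. Let $X'$ and $Y'$ be the sets of components that meet $X$ and $Y$, respectively. Each path of $\cP$ becomes a walk from $X'$ to $Y'$, so separating $X'$ and $Y'$ in $H'$ takes at least $k$ vertices. By Menger's theorem, $H'$ contains $k$ disjoint $X'\dash Y'$-paths.

Undoing the contraction turns these paths into disjoint vertex sets $U_1,\dots,U_k$. Each $U_i$ is a union of components of $F$, and $H[U_i]$ is connected and meets both $X$ and $Y$. Let $Q_i$ be a shortest $X\dash Y$-path in $H[U_i]$, and put $\cQ=\{Q_1,\dots,Q_k\}$. Each $Q_i$ is tight and is induced in $H$. An edge of $F$ with both ends in $V(\cQ)$ lies within a single $U_i$, and is therefore an edge of $Q_i$.
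\end{proof}

When $F$ comes from an induced matching, the step creates no new chords.

\begin{lem}\label{lem:induced}
Let $k\in\N$, let $\cP$ be a linkage of $2k$ paths, and let $M$ be an induced matching of $G$. Then there is a linkage $\cQ$ of $k$ paths such that every chord of $\cQ$ is a chord of $\cP$ and lies outside $M$.
\end{lem}

\begin{proof}
Let $F$ consist of $V(\cP)$ and the edges of $M$ with both ends in $V(\cP)$. Each component of $F$ meets at most two paths of $\cP$, so Lemma~\ref{lem:contract} applies and gives a linkage $\cQ$ of $k$ paths. Let $uv$ be a chord of $\cQ$. Then $u,v\in V(\cP)$ and $uv\notin M$, and it remains to show that $uv\notin E(\cP)$.

Suppose that $uv\in E(\cP)$. Then $\cP$ uses an edge at $u$ that $\cQ$ does not. By \eqref{eq:degree}, $\cQ$ uses an edge at $u$ that $\cP$ does not, and this edge must belong to $F$. Thus $M$ covers $u$, and by symmetry it covers $v$. This is impossible, as $M$ is induced.
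\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:strong}]
Partition $E(G)$ into $m=\chi_s'(G)$ induced matchings. If (2) fails, Menger's theorem gives a linkage of $2^mk$ paths. Applying Lemma~\ref{lem:induced} to each matching in turn leaves a linkage of $k$ paths with no chords.
\end{proof}

\section{Graphs excluding a topological minor}\label{sec:top}

We need one fact about these graphs. It is due to Mader \cite{Mader}; the quadratic bound, which matters only for the size of $c(r)$, is due to Bollob\'as and Thomason \cite{BT} and to Koml\'os and Szemer\'edi \cite{KS}.

\begin{thm}[\cite{Mader,BT,KS}]\label{thm:mader}
For each $r\in\N$ there is a positive integer $d=O(r^2)$ such that every non-empty graph with no $K_r$ topological minor has a vertex of degree at most $d$.
\end{thm}

Fix $r$ and $d$ as in this theorem, and put $\ell=r(d+1)$. By repeatedly removing a vertex of least degree, we can order the vertices of any graph with no $K_r$ topological minor so that each has at most $d$ earlier neighbours. In particular, such a graph on $n$ vertices has at most $dn$ edges.

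Say that a vertex set $Z$ \emph{dominates} a linkage $\cP$ if every path of $\cP$ contains a vertex of $Z$ or a neighbour of one.

\begin{lem}\label{lem:dominate}
Suppose that $G$ has no $K_r$ topological minor. Let $k\in\N$ and let $\cP$ be a linkage of $\ell k$ paths. Then some $\cP'\subseteq\cP$ is not dominated by any set of fewer than $k$ vertices of $V(\cP')$.
\end{lem}

\begin{proof}
Suppose not, and put $\cP_0=\cP$. For $i=1,\dots,r$, choose a set $Z_i\subseteq V(\cP_{i-1})$ of fewer than $k$ vertices that dominates $\cP_{i-1}$, and let $\cP_i$ consist of the paths of $\cP_{i-1}$ that avoid $Z_i$. The sets $Z_1,\dots,Z_r$ are pairwise disjoint, and their union $Z$ has fewer than $rk$ vertices. Hence
\[
|\cP_r|\ \ge\ (d+1)rk-|Z|\ >\ d|Z|.
\]
Every path of $\cP_r$ avoids $Z$ and has a neighbour in each $Z_i$, so it has at least $r$ neighbours in $Z$.

We build a graph $J$ on $Z$, starting with no edges. For each $P\in\cP_r$ in turn, add an edge between two neighbours of $P$ in $Z$ that are not yet adjacent in $J$. At every stage $J$ is a topological minor of $G$, since each edge can be routed through its own path $P$. So $J$ never contains $K_r$, and the required non-adjacent pair always exists. At the end, $J$ has more than $d|Z|$ edges and no $K_r$ topological minor, a contradiction.
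\end{proof}

A \emph{star forest} is a graph whose components are stars, where a single vertex counts as a star. We now contract star forests until the degree is bounded.

\begin{proof}[Proof of Theorem~\ref{thm:top}]
We show that $c=\ell^{2d}\,2^{32d^2}$ suffices.

Order $V(G)$ so that each vertex has at most $d$ earlier neighbours, and give the edges from each vertex to its earlier neighbours distinct labels in $\{1,\dots,d\}$. Each label class is a forest, because the last vertex of any cycle sees two different labels on that cycle. A forest splits into two star forests: root its trees, and sort the edges by the parity of their distance from the root. Thus $E(G)=E_1\cup\dots\cup E_{2d}$, where each $E_i$ is the edge set of a star forest.

If (2) fails, Menger's theorem gives a linkage $\cQ_0$ of $ck$ paths. We construct linkages $\cQ_1,\dots,\cQ_{2d}$ such that
\[
|\cQ_i|=|\cQ_{i-1}|/\ell,\qquad V(\cQ_i)\subseteq V(\cQ_{i-1}),\qquad \text{and no chord of $\cQ_i$ is in $E_i$.}
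\]
Given $\cQ_{i-1}$, write $|\cQ_{i-1}|=\ell k'$ and let $\cP'\subseteq\cQ_{i-1}$ be given by Lemma~\ref{lem:dominate} with $k'$ in place of $k$. Let $F$ consist of $V(\cP')$ and the edges of $E_i$ with both ends in $V(\cP')$. The components of $F$ are stars. If some of them together meet all the paths of $\cP'$, then their centres dominate $\cP'$, so there are at least $k'$ of them. Lemma~\ref{lem:contract}, applied to $\cP'$ and $F$, now gives $\cQ_i$.

Let $G'=G[V(\cQ_{2d})]$. An edge of $G'$ in $E_i$ has both ends in $V(\cQ_i)$ and is not a chord of $\cQ_i$, so it lies in $E(\cQ_i)$. Each vertex of $G'$ is therefore incident in $G'$ with at most two edges of each $E_i$. Hence $G'$ has maximum degree at most $4d$, and $\chi_s'(G')\le 32d^2$. Since $G'$ contains the $2^{32d^2}k$ disjoint paths of $\cQ_{2d}$, Theorem~\ref{thm:strong} gives $k$ pairwise non-adjacent $X\dash Y$-paths in $G'$. They are also non-adjacent in $G$, because $G'$ is an induced subgraph.
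\end{proof}

\section{Subcubic subgraphs}\label{sec:subcubic}

A linkage together with a matching forms a subcubic graph. Working inside this subgraph, we can extend Lemma~\ref{lem:induced} to arbitrary matchings. The four-colouring below is the one used for the subcubic case in \cite{HNST}; the additional point is that the conclusion can be iterated.

\begin{lem}\label{lem:matching}
Let $k\in\N$, let $\cP$ be a linkage of $16k$ paths, and let $M$ be a matching of $G$. Then there is a linkage $\cQ$ of $k$ paths such that every chord of $\cQ$ is a chord of $\cP$ and lies outside $M$.
\end{lem}

\begin{proof}
We may assume that $M$ consists of chords of $\cP$, since its other edges do not affect the conclusion. Let $H$ be the union of $M$ and the paths of $\cP$. Say that two edges of $M$ \emph{conflict} if an edge of $E(\cP)$ joins them.

Consider any non-empty $M'\subseteq M$. Take a path of $\cP$ that meets an edge of $M'$, let $u$ be its first vertex covered by $M'$, and let $uv\in M'$. Then $uv$ conflicts with at most three other edges of $M'$: one through $u$ and two through $v$. So the conflict graph is $3$-degenerate and hence $4$-colourable. In other words, $M$ splits into four induced matchings of $H$.

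Four applications of Lemma~\ref{lem:induced}, with $H$ in place of $G$, give a linkage $\cQ$ of $k$ paths in $H$ that has no chord in $E(H)$. Every chord of $\cQ$ in $G$ thus has both ends in $V(\cP)$ and lies outside $E(\cP)\cup M$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:linear}]
By Vizing's theorem \cite{Vizing}, $E(G)$ is a union of $\Delta+1$ matchings. If no set of fewer than $16^{\Delta+1}k$ vertices separates $X$ and $Y$, then there is a linkage of $16^{\Delta+1}k$ paths. Applying Lemma~\ref{lem:matching} to each matching in turn leaves a linkage of $k$ paths with no chords.
\end{proof}

Using Theorem~\ref{thm:linear} in the last paragraph of the proof of Theorem~\ref{thm:top} gives $c(r)=\ell^{2d}\,16^{4d+1}=2^{O(r^2\log r)}$.

\end{document}
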